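\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\PCSP}{{\rm PCSP}}
\newcommand{\AC}{{\rm AC}^0}
\newcommand{\LL}{{\rm L}}
\newcommand{\Inc}{{\rm Inc}}

\title{On First-Order Definable Promise Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint satisfaction problem with a finite template is either first-order definable or hard for logarithmic space. We prove, with no complexity assumption, that this dichotomy fails for promise problems, already over a two-element domain. We also show that a promise problem with a finite template is in $\AC$ exactly when it has finite duality, and that this property of the template is undecidable.

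\medskip
\noindent{\em Keywords:} promise constraint satisfaction, coloring, first-order logic, homomorphism duality, bounded depth circuit
\end{abstract}

\section{Introduction}

{\em Descriptive complexity} compares the logic needed to express a property of finite structures with the resources needed to check it \cite{EF,Imm}. Its lowest level consists of first-order logic and of its non-uniform counterpart $\AC$, the class of problems solved by circuits of bounded depth and polynomial size. The parity of a binary word can be computed in logarithmic space but not in $\AC$ \cite{Ajt83,FSS}. Hence no first-order definable problem is hard for the class $\LL$ of problems solvable in logarithmic space.

Let $\bA$ be a finite relational structure. The {\em $\bA$-coloring problem}, or {\em constraint satisfaction problem} with template $\bA$, asks whether a given structure $\bX$ has a homomorphism to $\bA$, written $\bX\rightarrow\bA$. Bulatov \cite{Bul} and Zhuk \cite{Zhuk} proved that each such problem is polynomial or NP-complete. A similar gap occurs at the bottom of the classification, by results of Atserias, of Rossman, of Larose, Loten and Tardif, and of Larose and Tesson:

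\begin{theorem}[\cite{Ats,Ros08,LLT,LT}]
\label{thm:csp}
Let $\bA$ be a finite structure.
\begin{enumerate}
\item The $\bA$-coloring problem is first-order definable if and only if it is in $\AC$, and if and only if it has {\em finite duality}, meaning that for some finite set $\mathcal F$ of structures
$$\forall\bX:\qquad (\forall\bF\in\mathcal F,\ \bF\nrightarrow\bX)\quad\iff\quad(\bX\rightarrow\bA).$$
\item One can decide, given $\bA$, whether these conditions hold.
\item If they fail, then the $\bA$-coloring problem is $\LL$-hard under first-order reductions.
\end{enumerate}
\end{theorem}

For two-element templates, every problem outside $\AC$ is complete for one of $\LL$, NL, $\oplus\LL$, P and NP \cite{ABISV}. Recently, Dorochko and Wrona \cite{DW} extended the dichotomy between first-order definability and $\LL$-hardness to a large class of infinite templates.

This paper deals with the other main extension of the theory, {\em promise} problems \cite{AGH,BBKO}. Here a {\em template} is a pair $(\bA,\bB)$ of non-empty finite structures with $\bA\rightarrow\bB$. A sentence or an algorithm {\em solves} $\PCSP(\bA,\bB)$ if it accepts every $\bX$ with $\bX\rightarrow\bA$ and rejects every $\bX$ with $\bX\nrightarrow\bB$. The problem is {\em first-order definable} if a first-order sentence solves it.

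\begin{problem}
\label{pb:1}
Does Theorem~\ref{thm:csp} extend to promise problems? In particular, is $\PCSP(\bA,\bB)$ always either first-order definable or $\LL$-hard?
\end{problem}

The closest earlier work is that of Mottet \cite{Mot}, who proved that first-order definability remains equivalent to finite duality. Larrauri \cite{Lar} proved that one cannot decide whether a promise problem is solved by its basic linear or affine relaxation. To our knowledge, the statement on $\AC$ and items (2) and (3) were open for promise problems. We settle all three: the first is true, and the other two are false.

Our counterexample to the dichotomy is a classical problem. In {\em $(1,g,k)$-SAT}, introduced by Austrin, Guruswami and H\aa stad \cite{AGH}, the input is a formula in conjunctive normal form with $k$ literals per clause (repetitions are allowed). It has to be accepted if some assignment makes at least $g$ literals true in every clause, and rejected if it is unsatisfiable. For $g=k$ the problem is first-order definable: one checks that no variable occurs with both signs. For $1\leq g\leq k/2$ it is $\LL$-hard, as $2$-SAT reduces to it by repeating literals. We show that all the remaining cases are intermediate.

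Let $q_{\bA,\bB}(n)$ be the least quantifier rank of a sentence that solves $\PCSP(\bA,\bB)$ on structures with at most $n$ elements. We write $\log$ for the binary logarithm.

\begin{theorem}
\label{thm:main}
Let $k/2<g<k$. Then:
\begin{enumerate}
\item $(1,g,k)$-SAT is not in $\AC$, hence is not first-order definable;
\item parity has no $\AC$ reduction to $(1,g,k)$-SAT, hence this problem is not $\LL$-hard.
\end{enumerate}
Moreover, $(1,2,3)$-SAT is solved by circuits of polynomial size and depth $O(\log\log n)$, and by circuits of bounded depth and size $n^{O(\log n)}$. For large $n$ its template satisfies
$$\tfrac12\log\log n\ \leq\ q_{\bA,\bB}(n)\ \leq\ \log\log n+O(1).$$
\end{theorem}

Our starting point is the work of Ne\v set\v ril and Ossona de Mendez \cite{NOM} on colorings that are first-order definable on a restricted class of inputs. They turn a defining sentence into a restricted duality, they describe such dualities by means of bounded approximations, and they refute them with graphs of large girth and large chromatic number. A promise problem is the $\bA$-coloring problem restricted to the class
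$$\{\bX:\ \bX\rightarrow\bA\ \text{ or }\ \bX\nrightarrow\bB\}.$$
This class is not hereditary in general, so the theorems of \cite{NOM} do not apply, but their scheme does. We attach to $\bA$ a sequence of finite approximations $\bA_1,\bA_2,\dots$, defined in Section~\ref{sec:approx}. If none of them is $\bB$-colorable, a large girth construction gives structures that are locally $\bA$-colorable but not $\bB$-colorable. In place of a preservation theorem, we then show that small circuits cannot tell such a structure from a union of its balls. This yields the following characterization.

\begin{theorem}
\label{thm:dual}
For every template $(\bA,\bB)$, the following conditions are equivalent:
\begin{enumerate}
\item $\PCSP(\bA,\bB)$ is in $\AC$;
\item for some $r$, every structure whose balls of radius $r$ are $\bA$-colorable is $\bB$-colorable;
\item for some $r$, we have $\bA_r\rightarrow\bB$;
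\item there is a finite set $\mathcal F$ of structures, none of them $\bA$-colorable, such that every $\bX\nrightarrow\bB$ admits a homomorphism from a member of $\mathcal F$;
\item $\PCSP(\bA,\bB)$ is first-order definable.
\end{enumerate}
If these conditions fail, then $q_{\bA,\bB}(n)\geq\frac12\log\log n$ for all large $n$.
\end{theorem}

The equivalence of (4) and (5) is Mottet's. The last assertion shows that, up to a constant factor, $(1,2,3)$-SAT has the smallest quantifier rank possible for a problem that is not first-order definable.

Condition (3) can be tested for each $r$. However, no computable bound on $r$ exists:

\begin{theorem}
\label{thm:undec}
There is a three-element structure $\bA$ for which it is undecidable, given a finite structure $\bB$ with $\bA\rightarrow\bB$, whether $\PCSP(\bA,\bB)$ is first-order definable. It is also undecidable whether $\PCSP(\bA,\bB)$ is $\LL$-hard.
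\end{theorem}

The plan of the paper is the following.

Section~\ref{sec:prelim} fixes the terminology and states the results from logic and circuit complexity that we use.

Section~\ref{sec:dual} introduces the approximations $\bA_r$ and proves Theorem~\ref{thm:dual}. Section~\ref{sec:undec} derives Theorem~\ref{thm:undec} from it.

Section~\ref{sec:tol} studies templates that tolerate a small probability of error in each constraint, and shows that parity does not reduce to them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Structures, Sentences and Circuits}
\label{sec:prelim}

All structures are finite, over a finite relational signature. We write $|\bX|$ for the number of elements of $\bX$, $\bX+\bY$ for a disjoint union, and $n\bX$ for the disjoint union of $n$ copies of $\bX$. The class of $\bA$-colorable structures is closed under substructures and disjoint unions.

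A {\em block} of $\bX$ is a tuple $(R,x_1,\dots,x_k)$ with $(x_1,\dots,x_k)\in R^\bX$. The bipartite multigraph $\Inc(\bX)$ joins each block to its elements, with one edge for each position. A {\em cycle of length $\ell$} of $\bX$ is a cycle of length $2\ell$ of $\Inc(\bX)$. In particular, a block with a repeated element gives a cycle of length $1$. The {\em girth} of $\bX$ is the least length of a cycle.

Two distinct elements are at distance $1$ if they lie in a common block. The {\em ball} $\bX[x,r]$ is the substructure induced by the elements at distance at most $r$ from $x$. The {\em $r$-type} of $x$ is the isomorphism type of this ball with $x$ distinguished. We say that $\bX$ is {\em $r$-locally $\bA$-colorable} if $\bX[x,r]\rightarrow\bA$ for every $x$. We use Hanf's theorem in the following form.

\begin{theorem}[see \cite{EF}]
\label{thm:hanf}
Let $r=3^q$, and assume that all balls of radius $r$ in $\bX$ and $\bY$ have fewer than $e$ elements. Assume that each $r$-type either occurs equally often in $\bX$ and $\bY$, or occurs more than $qe$ times in both. Then $\bX$ and $\bY$ satisfy the same sentences of quantifier rank at most $q$.
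\end{theorem}

Circuits have negations and unbounded fan-in conjunctions and disjunctions. No uniformity is required. A structure with domain $[n]=\{1,\dots,n\}$ is given to a circuit by one bit for each possible block.

An {\em $\AC$ reduction} from a language to $\PCSP(\bA,\bB)$ is a family of circuits of bounded depth and polynomial size. The $n$-th circuit maps words of length $n$ to structures on a fixed domain. Words of the language must be sent to $\bA$-colorable structures, and the other words to structures that are not $\bB$-colorable. First-order reductions, with or without order and arithmetic, are a special case, as unused elements can be kept as isolated elements. We call a problem {\em $\LL$-hard} if every language in $\LL$ has an $\AC$ reduction to it. Our negative results thus cover first-order reductions as well.

We need four known results on circuits. The first two come from the method of random restrictions.

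\begin{theorem}[\cite{Ajt83,FSS}; see \cite{AAR}]
\label{thm:restr}
For all $d,a$ there is $c$ with the following property. Let $n$ be large, and consider a circuit with $n$ inputs, any number of outputs, depth at most $d$ and size at most $n^a$. Then one can fix some of the inputs, leaving at least $n^{1/c}$ of them free, so that each output depends on at most $c$ free inputs.
\end{theorem}

\begin{theorem}[\cite{Has}]
\label{thm:parity}
For each fixed $d$, circuits of depth $d$ computing the parity of $n$ bits have size $2^{n^{\Omega(1)}}$.
\end{theorem}

The third says that approximate counting is possible in $\AC$.

\begin{theorem}[\cite{Ajt83,AB}]
\label{thm:count}
There are constants $d_0,c_0$ such that, for every large $M$ and every $p\in[0,1]$, some circuit with $M$ inputs, depth at most $d_0$ and size at most $M^{c_0}$ rejects all words with at most $pM$ ones and accepts all words with at least $(p+1/\log M)M$ ones.
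\end{theorem}

The last is a consequence of the lower bound of Beame, Impagliazzo and Pitassi for products of permutation matrices, later improved by Rossman.

\begin{theorem}[\cite{BIP,Ros24}]
\label{thm:perm}
For all $d,c$ there is $k$ such that the following holds for infinitely many $n$. No circuit of depth at most $d$ and size at most $n^c$ decides, given the matrices of $k$ permutations $\pi_1,\dots,\pi_k$ of $[n]$, whether $\pi_k\circ\dots\circ\pi_1(1)=1$.
\end{theorem}

\section{Dualities for Promise Problems}
\label{sec:dual}

\subsection{Approximations of a structure}
\label{sec:approx}

In \cite{NOM}, a $t$-approximation of $\bA$ is a structure to which $\bA$ maps, and whose small substructures map back to $\bA$. We use a variant in which only shallow trees are required to map back. It records $r$ rounds of the arc consistency procedure, and is a truncated form of the power set construction of Feder and Vardi \cite{FV}.

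Let $r\geq 1$. The elements of $\bA_r$ are the sequences $S=(S_0,\dots,S_r)$ of sets with
$$A\supseteq S_0\supseteq S_1\supseteq\dots\supseteq S_r\neq\emptyset.$$
A tuple $(S^1,\dots,S^k)$ belongs to $R^{\bA_r}$ if, for all $1\leq i\leq r$ and $1\leq j\leq k$, every $a\in S^j_i$ is the $j$-th entry of some tuple of
$$R^\bA\cap(S^1_{i-1}\times\dots\times S^k_{i-1}).$$

\begin{lemma}
\label{lem:approx}
For every $r\geq1$:
\begin{enumerate}
\item $\bA\rightarrow\bA_r$ and $|\bA_r|\leq(r+2)^{|\bA|}$;
\item there is a finite set $\mathcal F_r$ such that $\bX\nrightarrow\bA_r$ if and only if $\bF\rightarrow\bX$ for some $\bF\in\mathcal F_r$;
\item if $\bX\rightarrow\bA_{r+1}$ and $\bX$ has girth greater than $2r+1$, then $\bX$ is $r$-locally $\bA$-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $a\mapsto(\{a\},\dots,\{a\})$ is a homomorphism. A sequence $S$ is determined by the number of its terms that contain each $a\in A$.

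(2) For $x\in X$ put $S_0(x)=A$. For $i\geq1$, let $S_i(x)$ consist of the $a\in S_{i-1}(x)$ with the following property: for every block $(R,x_1,\dots,x_k)$ and every $j$ with $x_j=x$, some tuple of $R^\bA\cap\prod_l S_{i-1}(x_l)$ has $j$-th entry $a$. If no set $S_r(x)$ is empty, then $x\mapsto(S_0(x),\dots,S_r(x))$ is a homomorphism to $\bA_r$. Conversely, every homomorphism $h:\bX\rightarrow\bA_r$ satisfies $h(x)_i\subseteq S_i(x)$, by induction on $i$. Thus
$$\bX\nrightarrow\bA_r\quad\iff\quad\exists x\ \bigwedge_{a\in A}a\notin S_r(x).$$
Now $a\notin S_i(x)$ holds if and only if either $a\notin S_{i-1}(x)$, or there are a block $(R,x_1,\dots,x_k)$ and an index $j$ with $x_j=x$ such that
$$\bigwedge_{\bar a\in R^\bA,\ a_j=a}\ \ \bigvee_{l=1}^k\ a_l\notin S_{i-1}(x_l).$$
By induction, $\bX\nrightarrow\bA_r$ is expressed by an existential positive sentence. Such a sentence is equivalent to a finite disjunction of conditions $\bF\rightarrow\bX$.

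(3) Let $h:\bX\rightarrow\bA_{r+1}$ and $\bT=\bX[x,r]$. Every node of $\Inc(\bT)$ is within distance $2r+1$ of $x$ in $\Inc(\bT)$. If this bipartite multigraph had a cycle, it would have one of length at most $4r+2$. Hence it is a tree, which we root at $x$.

We define $f:\bT\rightarrow\bA$ from the root down, so that $f(y)\in h(y)_{r+1-d}$ when $y$ is at distance $d$ from $x$. Choose any $f(x)\in h(x)_{r+1}$. Suppose that $f(y)$ is chosen, where $y$ is at distance $d\leq r$, and consider a block that is a child of $y$. As $r+1-d\geq1$, the definition of $\bA_{r+1}$ extends $f(y)$ to a tuple of the corresponding relation of $\bA$, in which each other element $z$ of the block gets a value in $h(z)_{r-d}$. We take this value as $f(z)$.
\end{proof}

\subsection{Structures with large girth}

The next statement is the sparse incomparability lemma, which descends from Erd\H os's construction \cite{Erd,NR,FV}. We include the usual proof because we need a bound on the order.

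\begin{lemma}
\label{lem:sparse}
For every non-empty $\bB$ there is a constant $\gamma$ with the following property. If $\bY\nrightarrow\bB$, if $\bY$ has $\beta$ blocks, and if $\ell\geq1$, then there is a structure $\bX$ of girth greater than $\ell$ such that
$$\bX\rightarrow\bY,\qquad\bX\nrightarrow\bB,\qquad|\bX|\leq 8|\bY|(\gamma\beta)^\ell.$$
\end{lemma}

\begin{proof}
Let $b=|\bB|$ and let $\kappa$ be the maximum arity. Put $\lambda=8(\kappa+1)b^\kappa$, $\gamma=\lambda\kappa^2$ and $N=8(\gamma\beta)^\ell$. The domain of $\bX$ is $Y\times[N]$. For each block $(R,y_1,\dots,y_k)$ of $\bY$ we make $\lambda N$ draws $(R,(y_1,s_1),\dots,(y_k,s_k))$, all the indices $s_j\in[N]$ being uniform and independent.

A {\em box} is a block of $\bY$ together with sets $U_1,\dots,U_k\subseteq[N]$ of size at least $N/b$. A draw for this block {\em hits} the box if $s_j\in U_j$ for all $j$. The expected number of hits is at least $8(\kappa+1)N$. By Chernoff's bound, a given box is hit at most $N$ times with probability at most $e^{-(\kappa+1)N}$. There are at most $\beta2^{\kappa N}$ boxes. So with probability at least $1-\beta e^{-N}>1/2$, every box is hit more than $N$ times.

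A cycle of length $j$ requires $j$ distinct draws, two distinct positions in each, and $j$ equalities between disjoint pairs of random indices. The expected number of cycles of length at most $\ell$ among the draws is therefore at most
$$\sum_{j=1}^\ell(\beta\lambda N\kappa^2)^jN^{-j}\leq2(\gamma\beta)^\ell=N/4.$$
Hence in some outcome there are at most $N$ such cycles, and every box is hit more than $N$ times. Discard one draw from each of these cycles, and take the other draws as the blocks of $\bX$.

Then $\bX$ has girth greater than $\ell$, it projects to $\bY$, and every box is still hit. Suppose that $f:\bX\rightarrow\bB$, and send each $y\in Y$ to a most frequent value of $f$ on $\{y\}\times[N]$. As every box is hit, this is a homomorphism $\bY\rightarrow\bB$, a contradiction.
\end{proof}

Take $\bY=\bA_{r+1}$ and $\ell=2r+1$. The numbers of elements and blocks of $\bY$ are polynomial in $r$, so Lemma~\ref{lem:approx} gives:

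\begin{corollary}
\label{cor:local}
Fix a template $(\bA,\bB)$, and assume that $\bA_r\nrightarrow\bB$ for all $r$. Then for every $r\geq2$ there is an $r$-locally $\bA$-colorable structure $\bX\nrightarrow\bB$ with $2^{O(r\log r)}$ elements.\qed
\end{corollary}

\subsection{Circuits of bounded depth}

Without a promise, one can hide a connectivity problem in a minimal non-colorable structure, since a single deletion makes that structure colorable (compare \cite{Ros17}). With a promise, many deletions may be needed, and a circuit may behave arbitrarily on the structures met on the way. We therefore follow its probability of acceptance along a fixed sequence of isomorphism types. The rewiring of concentric spheres used below is adapted from Anderson, van Melkebeek, Schweikardt and Segoufin \cite{AMSS}.

\begin{lemma}
\label{lem:rewire}
Let $x$ be an element of $\bX$, let $k\geq1$ and $n\geq2$, and put $\bK=\bX[x,k+1]$ and $\bN=\bK-x$. To each sequence $\bar\pi=(\pi_1,\dots,\pi_k)$ of permutations of $[n]$ one can associate a structure $\bX(\bar\pi)$, on a domain independent of $\bar\pi$, such that:
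\begin{enumerate}
\item each bit describing $\bX(\bar\pi)$ is a constant or an entry of the matrix of some $\pi_j$;
\item if $\pi_k\circ\dots\circ\pi_1(1)=1$, then $\bX(\bar\pi)\cong\bX+(n-1)\bN$;
\item otherwise $\bX(\bar\pi)\cong(\bX-x)+\bK+(n-2)\bN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The {\em level} of an element is its distance from $x$, possibly infinite. A block lies within one level or within two consecutive levels. Replace each element $y$ of level $1,\dots,k+1$ by $n$ copies $(y,s)$, $s\in[n]$, and keep the other elements. The blocks of $\bX$ are treated as follows.
\begin{itemize}
\item A block within a level $j$, where $1\leq j\leq k+1$, is repeated on the copies of index $s$, for each $s\in[n]$.
\item A block meeting levels $j$ and $j+1$, where $1\leq j\leq k$, is repeated for each $s\in[n]$, with index $s$ on level $j$ and index $\pi_j(s)$ on level $j+1$.
\item Any other block contains $x$ or an element of level greater than $k+1$. It is kept once, with index $1$ on the elements that were copied.
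\end{itemize}
Property (1) is clear. On each level $j$ with $2\leq j\leq k+1$, rename the index $s$ as $(\pi_{j-1}\circ\dots\circ\pi_1)^{-1}(s)$. The copied levels then form $n$ disjoint copies of $\bN$. The element $x$ is attached to copy number $1$, and the levels beyond $k+1$ are attached to copy number $(\pi_k\circ\dots\circ\pi_1)^{-1}(1)$. This gives (2) when these two copies coincide, and (3) when they differ.
\end{proof}

\begin{lemma}
\label{lem:aclocal}
If $\PCSP(\bA,\bB)$ is in $\AC$, then there is $r$ such that every $r$-locally $\bA$-colorable structure is $\bB$-colorable.
\end{lemma}

\begin{proof}
Let the problem be solved on the domain $[\nu]$ by a circuit $C_\nu$ of depth at most $d$ and size at most $(2\nu)^c$. Let $k$ be given by Theorem~\ref{thm:perm} for the depth $d+d_0$ and the exponent $c+2c_0+3$, and put $r=k+1$. Suppose that some $r$-locally $\bA$-colorable structure $\bX$ is not $\bB$-colorable.

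Let $x_1,\dots,x_m$ be the elements of $\bX$. Let $\bX_i$ be the substructure induced by $x_1,\dots,x_i$, so that $\bX_0$ is empty. Put $\bK_i=\bX_i[x_i,r]$ and $\bN_i=\bK_i-x_i$. Both are substructures of $\bX[x_i,r]$, so both are $\bA$-colorable. From now on $k$ and $m$ are fixed, and $n$ is any sufficiently large integer. For $0\leq i\leq m$ define
$$\bZ_i=\bX_i+\sum_{j\leq i}(n-1)\bN_j+\sum_{j>i}\bigl(\bK_j+(n-2)\bN_j\bigr).$$
These structures have the same order $\nu\leq m^2n$. Let $p_i$ be the probability that $C_\nu$ accepts the image of $\bZ_i$ under a uniformly random bijection onto $[\nu]$. As $\bZ_0\rightarrow\bA$ and $\bZ_m\nrightarrow\bB$, we have $p_0=1$ and $p_m=0$. Fix $i$ such that $p_{i-1}-p_i\geq1/m$.

Apply Lemma~\ref{lem:rewire} to $\bX_i$ and $x_i$, and let
$$\bZ(\bar\pi)=\bX_i(\bar\pi)+\sum_{j<i}(n-1)\bN_j+\sum_{j>i}\bigl(\bK_j+(n-2)\bN_j\bigr).$$
This structure is isomorphic to $\bZ_i$ if $\pi_k\circ\dots\circ\pi_1(1)=1$, and to $\bZ_{i-1}$ otherwise. For a bijection $\theta$ from its domain onto $[\nu]$, let $C^\theta$ be the circuit that applies $C_\nu$ to $\theta(\bZ(\bar\pi))$. It is obtained from $C_\nu$ by substituting constants and matrix entries for the inputs. For a fixed $\bar\pi$ and a random $\theta$, it accepts with probability $p_i$ in the first case and $p_{i-1}$ in the second.

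Choose $M=n^2$ independent bijections $\theta$. For a fixed $\bar\pi$, Hoeffding's inequality shows that the fraction of accepting circuits deviates from its mean by more than $1/(4m)$ with probability at most $2\exp(-n^2/(8m^2))$. There are at most $\exp(kn\ln n)$ sequences $\bar\pi$. So some choice of the bijections gives a deviation of at most $1/(4m)$ for all $\bar\pi$ at once.

With this choice, the fraction of accepting circuits is at most $p_i+1/(4m)$ in the first case, and at least $p_i+3/(4m)$ in the second. As $1/(2m)\geq1/\log M$, Theorem~\ref{thm:count} tells the two cases apart. For every large $n$ we obtain a circuit of depth at most $d+d_0$ and size at most
$$n^2(2m^2n)^c+n^{2c_0}\leq n^{c+2c_0+3}$$
that decides whether $\pi_k\circ\dots\circ\pi_1(1)=1$. This contradicts the choice of $k$.
\end{proof}

\subsection{Templates with finite duality}

We can now prove the characterization announced in the introduction.

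\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The five conditions form a cycle of implications:
\begin{itemize}
\item (1) $\Rightarrow$ (2) is Lemma~\ref{lem:aclocal}.
\item (2) $\Rightarrow$ (3) follows from Corollary~\ref{cor:local}.
\item For (3) $\Rightarrow$ (4), take the set $\mathcal F_r$ of Lemma~\ref{lem:approx}. Its members do not map to $\bA_r$, hence not to $\bA$. If $\bX\nrightarrow\bB$ then $\bX\nrightarrow\bA_r$, so some member maps to $\bX$.
\item For (4) $\Rightarrow$ (5), take the sentence saying that no member of $\mathcal F$ maps to the input.
\item (5) $\Rightarrow$ (1) is the usual translation of quantifiers into gates.
\end{itemize}

Assume that the conditions fail. Let $n$ be large, $q=\lfloor\frac12\log\log n\rfloor$ and $r=3^q$. Let $\bX$ be given by Corollary~\ref{cor:local}, and put
$$m=|\bX|,\qquad t=q(m+1)+1,\qquad\bW=\sum_{x\in X}\bX[x,r].$$
Then $t\bW\rightarrow\bA$ and $\bX+t\bW\nrightarrow\bB$. An $r$-type that occurs in $\bX$ occurs at least $t$ times in both of these structures. Any other $r$-type occurs equally often in them. By Theorem~\ref{thm:hanf} with $e=m+1$, no sentence of quantifier rank $q$ distinguishes them. Their orders are at most
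$$m+tm^2=2^{O(q3^q)}\leq2^{4^q}\leq n.$$
Hence $q_{\bA,\bB}(n)\geq q+1>\frac12\log\log n$.
\end{proof}

\section{Contractibility of Cycles}
\label{sec:undec}

In this section $\bA$ has domain $\{1,2,3\}$, one binary relation $E$ interpreted as equality, and three unary relations $U_a=\{1,2,3\}\setminus\{a\}$. Its approximations turn out to be finer and finer grids on a disc. This lets us encode the contractibility of a cycle, as Gafni and Koutsoupias \cite{GK} and Herlihy and Rajsbaum \cite{HR} did for distributed tasks.

Let
$$D=\{t\in[0,1]^3:\ \max(t_1,t_2,t_3)=1\},\qquad D_a=\{t\in D:\ t_a=0\}.$$
The set $D$ is a union of three squares. It is a closed disc, whose boundary consists of the three arcs $D_a$. To an element $S$ of $\bA_r$ we associate the point $t$ with $t_a=|\{i:a\in S_i\}|/(r+1)$. This identifies the domain of $\bA_r$ with the set of points of $D$ whose coordinates are multiples of $1/(r+1)$. The definition of the relations of $\bA_r$ becomes
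\begin{equation}
\label{eq:grid}
E(t,t')\iff\max_a|t_a-t'_a|\leq\frac1{r+1},\qquad\quad U_a(t)\iff t_a\leq\frac1{r+1}.
\end{equation}

Let $H$ be a graph, and let $\|H\|$ be the geometric realization of its complex of cliques. Let $C$ be an induced cycle of $H$ of length at least $4$, divided into three paths $P_1,P_2,P_3$ of positive length. We define a structure $\bB(H,C)$ on the vertex set of $H$. The relation $E$ holds between equal or adjacent vertices, and $U_a$ is the vertex set of $P_a$. Sending $a$ to the common end of the two paths other than $P_a$ gives a homomorphism $\bA\rightarrow\bB(H,C)$.

\begin{lemma}
\label{lem:contract}
The cycle $C$ is contractible in $\|H\|$ if and only if $\bA_r\rightarrow\bB(H,C)$ for some $r$.
\end{lemma}

\begin{proof}
Any continuous map from the boundary of $D$ that sends each $D_a$ into $P_a$ is homotopic, arc by arc, to a homeomorphism onto $C$. So $C$ is contractible if and only if there is a continuous map $\varphi:D\rightarrow\|H\|$ with $\varphi(D_a)\subseteq P_a$ for all $a$.

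Let $h:\bA_r\rightarrow\bB(H,C)$. Triangulate $D$ by the grid of mesh $1/(r+1)$, with one diagonal in each small square. By \eqref{eq:grid}, the map $h$ sends the vertices of each triangle to a clique, so it extends linearly to a map $\varphi:D\rightarrow\|H\|$. It sends the grid points of $D_a$ to vertices of $P_a$. As $P_a$ is an induced path, $\varphi(D_a)\subseteq P_a$.

Conversely, let $\varphi$ be given. Composing with the map of $D$ that replaces each $t_a$ by $\max(0,2t_a-1)$, we may assume that $\varphi(t)\in P_a$ whenever $t_a\leq1/2$. Let $b$ be the order of $H$, and let $h(t)$ be a vertex at which $\varphi(t)$ has a largest barycentric coordinate. This coordinate is at least $1/b$.

By uniform continuity, if $r$ is large and $E(t,t')$ holds in $\bA_r$, then the barycentric coordinates of $\varphi(t)$ and $\varphi(t')$ differ by less than $1/b$. So $\varphi(t)$ has positive coordinates at both $h(t)$ and $h(t')$, and these vertices are equal or adjacent. If $U_a(t)$ holds, then $t_a\leq1/2$, so $h(t)$ is a vertex of $P_a$. Thus $h$ is a homomorphism from $\bA_r$ to $\bB(H,C)$.
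\end{proof}

\begin{lemma}
\label{lem:hard}
If $C$ is not contractible in $\|H\|$, then $\PCSP(\bA,\bB(H,C))$ is $\LL$-hard.
\end{lemma}

\begin{proof}
It is $\LL$-hard, under first-order reductions, to decide whether two vertices $u\neq v$ of an undirected graph $G$ lie in different components (see \cite{Imm,LT}). Given $G,u,v$, define a structure $\bJ$ on the triples $(w_1,w_2,w_3)$ of vertices with at least one entry equal to $v$. Two triples are related by $E$ if they are equal or adjacent in each coordinate, and $U_a$ is the set of triples with $w_a=u$. This construction is first-order.

Suppose that $u$ and $v$ lie in different components. Send each triple to the least $a$ such that $w_a$ is in the component of $v$. This is a homomorphism $\bJ\rightarrow\bA$.

Otherwise, for some $r\geq1$ there are vertices $z_0,\dots,z_{r+1}$, consecutive ones being equal or adjacent, with $z_0=z_1=u$ and $z_{r+1}=v$. By \eqref{eq:grid}, the map $t\mapsto(z_{(r+1)t_a})_{a=1,2,3}$ is a homomorphism $\bA_r\rightarrow\bJ$. Lemma~\ref{lem:contract} then gives $\bJ\nrightarrow\bB(H,C)$.
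\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the Novikov--Boone theorem, some finitely presented group has an undecidable word problem (see \cite{Rot}). Fix a finite simplicial complex with this fundamental group, together with closed edge paths representing the generators.

Given a word $w$, attach to the complex a triangulated mapping cylinder of a closed edge path, of length at least $3$, that represents $w$. The free end of the cylinder is a simple cycle, which is contractible if and only if $w=1$. After a barycentric subdivision, the complex is the complex of cliques of a graph $H$, and the cycle is an induced cycle $C$ of length at least $6$. The structure $\bB=\bB(H,C)$ is computable from $w$.

If $w=1$, then $\PCSP(\bA,\bB)$ is first-order definable, by Lemma~\ref{lem:contract} and Theorem~\ref{thm:dual}. If $w\neq1$, it is $\LL$-hard, by Lemma~\ref{lem:hard}. The two properties exclude each other by Theorem~\ref{thm:parity}, so both are undecidable.
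\end{proof}

\section{Tolerant Templates}
\label{sec:tol}

\subsection{An obstacle to hardness}

Call $\bX$ {\em $\varepsilon$-nearly $\bA$-colorable} if there is a random map $f:X\rightarrow A$ such that every block $(R,x_1,\dots,x_k)$ of $\bX$ satisfies
$$\Pr\bigl[(f(x_1),\dots,f(x_k))\in R^\bA\bigr]\geq1-\varepsilon.$$
We call a template $(\bA,\bB)$ {\em tolerant} if, for some $\varepsilon>0$, every $\varepsilon$-nearly $\bA$-colorable structure is $\bB$-colorable.

The next proof is modelled on the argument by which Agrawal, Allender, Impagliazzo, Pitassi and Rudich \cite{AAIPR} showed that parity has no $\AC$ reduction to a set of words of a good error-correcting code. Tolerance takes the place of the code.

\begin{lemma}
\label{lem:nothard}
If $(\bA,\bB)$ is tolerant, then parity has no $\AC$ reduction to $\PCSP(\bA,\bB)$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ witness the tolerance, and suppose that $w\mapsto\bX(w)$ is such a reduction. Apply Theorem~\ref{thm:restr} to the circuit for words of length $n$. We get $m\geq n^{1/c}$ free inputs such that the presence of any given block in $\bX(w)$ depends on at most $c$ of them. Here $c$ does not depend on $n$, so we may take $n$ large enough that $c/m\leq\varepsilon$.

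Set the free inputs so that the resulting word $w$ is a negative instance of parity. Then $\bX(w)\nrightarrow\bB$. Let $w^i$ be obtained from $w$ by changing the $i$-th free input. It is a positive instance, so there is a homomorphism $f_i:\bX(w^i)\rightarrow\bA$.

All these structures have the same domain. Each block of $\bX(w)$ is a block of $\bX(w^i)$ for at least $m-c$ indices $i$. So for a uniformly random $i$, the map $f_i$ preserves this block with probability at least $1-c/m$. Hence $\bX(w)$ is $\varepsilon$-nearly $\bA$-colorable, and $\bX(w)\rightarrow\bB$, a contradiction.
\end{proof}

\subsection{Templates from linear programming}

By Theorem~\ref{thm:dual} and Lemma~\ref{lem:nothard}, every tolerant template without finite duality defines an intermediate problem. Such a template exists as soon as the basic linear relaxation of $\bA$-coloring is stronger than arc consistency.

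To state this precisely, call $\bX$ {\em arc consistent} if $\bX\rightarrow\bA_r$ for every $r$. For a symbol $R$ of arity $k$, let $Q_R$ be the set of $k$-tuples of marginals of the probability distributions on $R^\bA$. A {\em fractional $\bA$-coloring} of $\bX$ assigns to each element $x$ a distribution $\mu_x$ on $A$, so that $(\mu_{x_1},\dots,\mu_{x_k})\in Q_R$ for every block $(R,x_1,\dots,x_k)$.

\begin{proposition}
If some arc consistent structure has no fractional $\bA$-coloring, then there is a template $(\bA,\bB)$ such that $\PCSP(\bA,\bB)$ is neither in $\AC$ nor $\LL$-hard.
\end{proposition}

\begin{proof}
For $N\geq2$, let the domain of $\bB_N$ be the set of distributions on $A$ whose values are multiples of $1/N$. A tuple belongs to $R^{\bB_N}$ if it is within $2/N$ of a point of $Q_R$ in the maximum norm. Point masses give a homomorphism $\bA\rightarrow\bB_N$.

Let a random map $f$ show that some structure is $(1/N)$-nearly $\bA$-colorable. Conditioning on the event that $f$ preserves a given block changes every probability by at most $1/N$. So the distributions of the values of $f$ on this block are within $1/N$ of $Q_R$. Rounding the distribution of each $f(x)$ to an element of $\bB_N$, with error at most $1/N$, gives a homomorphism to $\bB_N$. Thus $(\bA,\bB_N)$ is tolerant.

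Let $\bX$ be arc consistent, with no fractional $\bA$-coloring. If $\bX\rightarrow\bB_N$ for all $N$, then a limit point of these homomorphisms is a fractional $\bA$-coloring. Hence $\bX\nrightarrow\bB_N$ for some $N$, and then $\bA_r\nrightarrow\bB_N$ for all $r$. We conclude by Theorem~\ref{thm:dual} and Lemma~\ref{lem:nothard}.
\end{proof}

\subsection{Boolean templates}
\label{sec:bool}

The problem $(1,g,k)$-SAT is $\PCSP(\bA,\bB)$ for the following two structures on $\{0,1\}$. There is a $k$-ary symbol $R_s$ for each $s\in\{0,1\}^k$. The relation $R_s^\bA$ consists of the tuples that agree with $s$ in at least $g$ positions, and $R_s^\bB$ consists of those that agree with $s$ in at least one position. The elements of an instance are its variables, and the blocks are its clauses.

The majority rounding used in \cite{AGH} for $g\geq k/2$ has some slack when $g>k/2$:

\begin{lemma}
\label{lem:round}
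If $(1-\varepsilon)g>k/2$, then every $\varepsilon$-nearly $\bA$-colorable instance of $(1,g,k)$-SAT is satisfiable.
\end{lemma}

\begin{proof}
Consider a random assignment as in the definition, and give each variable a most likely value. In every clause, the expected number of true literals under the random assignment is at least $(1-\varepsilon)g>k/2$. So one of its literals is true with probability greater than $1/2$, and our assignment makes this literal true.
\end{proof}

For $(1,2,3)$-SAT we can also describe the obstructions. Two literals of a clause $(\ell_1,\ell_2,\ell_3)$ are true exactly when the three disjunctions $\ell_i\vee\ell_j$, $i<j$, are true. The {\em implication digraph} of an instance has the literals as vertices, and an arc from $\neg\ell_i$ to $\ell_j$ for each clause and all $i\neq j$. If there is an arc from $a$ to $b$, then there is one from $\neg b$ to $\neg a$.

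Say that a variable $x$ is {\em $L$-contradictory} if there are walks of length at most $L$ from $x$ to $\neg x$ and from $\neg x$ to $x$. An $\bA$-colorable instance has no such variable, for any $L$. The proof of the following converse grows balls of random radius, a technique of Linial and Saks \cite{LS}. Ball growing was applied to implication digraphs in \cite{KPRT}.

\begin{lemma}
\label{lem:short}
Let $h=\lceil24\ln(24n)\rceil$. An instance of $(1,2,3)$-SAT with at most $n$ variables, none of them $2h$-contradictory, is satisfiable.
\end{lemma}

\begin{proof}
We build a random assignment in rounds. In each round, pick an unassigned variable, and a literal $\ell$ of this variable such that no walk of length at most $2h$ leads from $\ell$ to $\neg\ell$. Let $V_i$ be the set of literals reachable from $\ell$ in at most $i$ steps, in the digraph induced by the unassigned literals. Draw a new random integer $\rho\geq0$ with $\Pr[\rho\geq i]=(23/24)^i$.

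If $\rho>h$, we {\em abort}, and assign all remaining variables arbitrarily. Otherwise we make all literals of $V_\rho$ true. This is consistent: if $V_\rho$ contained both $y$ and $\neg y$, there would be a walk of length at most $2h$ from $\ell$ through $y$ to $\neg\ell$. There are at most $n$ rounds, so we abort with probability at most $ne^{-h/24}\leq1/24$.

Let $a$ and $b$ be the literals at two distinct positions of a clause. Consider a round at whose start both are unassigned. Let $i$ be the least integer such that $V_i$ meets $\{a,b,\neg a,\neg b\}$, or $i=\infty$ if there is none. We say that the round {\em reaches} the pair if $\rho\geq i$, and that it {\em cuts} the pair if $\rho=i$. Given the previous rounds, and given that this round reaches the pair, it cuts the pair with probability $1/24$. At most one round reaches the pair. Hence the pair is cut with probability at most $1/24$.

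Suppose that we do not abort and that the pair is not cut. As all variables are eventually assigned, some round reaches the pair, and in this round $\rho\geq i+1$. The arcs from $\neg a$ to $b$ and from $\neg b$ to $a$ show that $V_{i+1}$ contains $a$ or $b$. So $a\vee b$ is true.

Thus each clause has at least two true literals with probability at least $1-\frac3{24}-\frac1{24}=\frac56$. As $\frac56\cdot2>\frac32$, Lemma~\ref{lem:round} applies.
\end{proof}

\section{On Intermediate Promise Colorings}
\label{sec:main}

It remains to assemble the proof of Theorem~\ref{thm:main}, which completes the answer to Problem~\ref{pb:1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\bA,\bB)$ be the template of $(1,g,k)$-SAT, as in Section~\ref{sec:bool}.

As $g\leq k-1$, either value at any one position extends to a tuple of $R_s^\bA$. Hence the element $S=(\{0,1\},\dots,\{0,1\})$ of $\bA_r$ satisfies $(S,\dots,S)\in R_s^{\bA_r}$ for every $s$. No element $b$ of $\bB$ has this property, since $(b,\dots,b)\notin R_s^\bB$ for $s=(1-b,\dots,1-b)$. So $\bA_r\nrightarrow\bB$ for all $r$. By Theorem~\ref{thm:dual}, the problem is not in $\AC$, and $q_{\bA,\bB}(n)\geq\frac12\log\log n$ for large $n$.

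As $g>k/2$, the template is tolerant by Lemma~\ref{lem:round}. By Lemma~\ref{lem:nothard}, parity has no $\AC$ reduction to the problem. Parity is in $\LL$, so the problem is not $\LL$-hard.

Now let $g=2$ and $k=3$. Let $h$ be as in Lemma~\ref{lem:short}, and put $j=\lceil\log(2h)\rceil=\log\log n+O(1)$. By that lemma, on instances with at most $n$ variables the problem is solved by accepting exactly when no variable is $2^j$-contradictory.

For signs $\alpha,\beta$, let $\delta_i^{\alpha\beta}(x,y)$ say that a walk of length at most $2^i$ leads from the literal of $x$ with sign $\alpha$ to the literal of $y$ with sign $\beta$. For $i=0$ this is a formula of quantifier rank $1$, and
$$\delta_{i+1}^{\alpha\beta}(x,y)\quad\iff\quad\exists z\ \bigvee_\gamma\bigl(\delta_i^{\alpha\gamma}(x,z)\wedge\delta_i^{\gamma\beta}(z,y)\bigr).$$
The sentence $\neg\exists x\,(\delta_j^{+-}(x,x)\wedge\delta_j^{-+}(x,x))$ has quantifier rank $j+2$, which gives the upper bound on $q_{\bA,\bB}(n)$. Computing the relations $\delta_0,\dots,\delta_j$ one after the other gives a circuit of depth $O(\log\log n)$ and size $O(n^3\log\log n)$.

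Finally, if a variable is $2^j$-contradictory, then it is already so in a set of at most $2^{j+1}=O(\log n)$ clauses of the instance. There are $8n^3$ possible clauses, hence $n^{O(\log n)}$ such sets. Testing for all of them in parallel gives a circuit of bounded depth and size $n^{O(\log n)}$.
\end{proof}

The last bound shows that adaptive reductions do not restore the dichotomy. Suppose that circuits of bounded depth and polynomial size computed parity using oracle gates, correctly for every oracle that solves $(1,2,3)$-SAT. Replacing these gates by the circuits above would compute parity in bounded depth and size $n^{O(\log n)}$, contrary to Theorem~\ref{thm:parity}.

\end{document}
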